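\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\dis}{\mathbf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\dist}{dist}

\title{G-Invariant Representations using Coorbits:\\ The Distortion of Max Filters for Every Finite Group}
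\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group $G$ act orthogonally on a real vector space of dimension $d$. The largest entries of $2d$ generic coorbits, known as max filters, embed the space of orbits into a Euclidean space. The known general bounds on the distortion of this embedding exceed $|G|$, which is often exponential in $d$. We determine the optimal distortion of max filters for every finite group, up to a factor polynomial in $d$. It is given by the largest order $m$ of an eigenvalue of a group element. Every choice of windows has distortion at least $m/4$. With high probability, $O(d\log(md))$ random windows have distortion at most $m\,d^{C}$, and $3d$ random windows have distortion at most $(md)^{C}$, for an absolute constant $C$. The proof rests on a structure theorem for finite linear groups that uses the classification of finite simple groups. For permutation groups the classification is not needed, and the distortion is $O(d^{5/2})$. In contrast, full sorted coorbits can have exponential distortion for every choice of windows.
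\end{abstract}

\section{Introduction}

Data in machine learning is often defined only up to a symmetry. A point cloud does not depend on the order of its points, and a graph does not depend on the labels of its nodes. To apply Euclidean algorithms to such data, one looks for an invariant map into $\R^p$ that separates orbits, has a small target dimension, and approximately preserves the distances between orbits.

Two constructions of this kind are the sorting embedding of Balan, Haghani and Singh \cite{BHS} and the \emph{max filter} of Cahill, Iverson, Mixon and Packer \cite{CIMP}. Balan and Tsoukanis \cite{BT1} unified them by selecting entries from sorted coorbits. For a finite group $G$ acting on $\R^d$, they proved that one entry from each of $2d$ generic coorbits separates orbits. They also proved that every injective embedding of this type is bi-Lipschitz \cite{BT2}. These results do not control the distortion, that is, the ratio of the two Lipschitz constants. It is the distortion that decides whether the embedding can be used on noisy data.

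Two general estimates are known, both for max filters with random windows. The first \cite[Theorem 18]{CIMP} is of order $|G|^3$, up to factors polynomial in $d$ and $\log|G|$. Mixon and Qaddura \cite[Theorem 32]{MQ} improved it to $\chi^{3/2+\epsilon}|G|^{1+\epsilon}$, where $1\le\chi\le|G|$ is the Voronoi characteristic. For point clouds and graphs on $n$ labels both bounds exceed $n!$, and they are not expected to be sharp \cite{CIMW,Ts}. Sharp results are available for the group $\{\pm I\}$ of phase retrieval \cite{XXX}, and for reflection groups, where the embedding is linear on a chamber. In the latter case Mixon and Packer \cite{MP} found the optimal windows, and Tsoukanis \cite{Ts} recently analyzed Gaussian windows. Polynomial bounds are also known for the sorting embedding of point clouds \cite{DWTFB}.

In this paper we treat all finite groups. A group element that rotates a plane by the small angle $2\pi/m$ forces distortion of order $m$. We prove that, up to a power of the dimension, this is the only obstruction. The order of the group plays no role. Our estimate holds for any number $p\ge 2d$ of windows, and it is polynomial in $m$ and $d$ as soon as $p\ge(2+\epsilon)d$.

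The proof has three parts. First, the distortion is tied to the width of the Voronoi cones of the orbits. Second, every finite linear group is realized inside a representation of polynomial size that is close to a permutation representation, and this shows that the cones are wide. Third, the same realization reduces the lower Lipschitz bound to a small finite set of pairs of points.

Several ideas are borrowed. Voronoi cones were used to study max filters in \cite{MQ}, and the growth of the distortion for dihedral groups was found in \cite{MP}. The lifting $x\mapsto xx^*$ is standard in phase retrieval, as is the combination of small-ball estimates with a union bound. Our reduction to simple groups follows the familiar pattern of Clifford and Aschbacher \cite{As}, and the restriction to a unipotent radical is the method of Landazuri and Seitz \cite{LS}.

The rest of the paper is arranged as follows. Section \ref{sec2} fixes notation and states the main results, and Section \ref{sec3} proves them. Section \ref{sec4} gives explicit bounds for permutation groups. The Appendix lists the published results that we use.

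\section{Notations and Statement of Main Results}\label{sec2}

Let $\Vc$ be a real inner product space of dimension $d\ge2$, and let $G\le O(\Vc)$ be a finite group of order $N\ge2$. We write $[x]$ for the orbit of $x$, and $x\sim y$ when $[x]=[y]$. The quotient space carries the metric
\[
\dis([x],[y])=\min_{g\in G}\norm{x-gy}.
\]
For a $G$-invariant map $f$ into a Euclidean space, let $\alpha(f)$ and $\beta(f)$ be the optimal constants in
\[
\alpha(f)\,\dis([x],[y])\le\norm{f(x)-f(y)}\le\beta(f)\,\dis([x],[y]).
\]
The \emph{distortion} of $f$ is $\kappa(f)=\beta(f)/\alpha(f)$, with $\kappa(f)=\infty$ if $\alpha(f)=0$. The letters $C,c$ denote positive absolute constants, which may change from line to line.

\begin{defin}[\cite{BT1}]
For a window $w\in\Vc$, let $\Phi_{w,j}(x)$ be the $j$-th largest entry of the coorbit $(\ip{gw}{x})_{g\in G}$. For $\bw=(w_1,\dots,w_p)\in\Vc^p$ and $S\subset\{1,\dots,N\}\times\{1,\dots,p\}$, the sorted coorbit embedding is $\Phi_{\bw,S}=(\Phi_{w_i,j})_{(j,i)\in S}$. We write $\Phi_\bw$ when all entries are kept. The max filter embedding keeps the top entries:
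\[
\Psi_\bw:\Vc\to\R^p,\qquad \Psi_\bw(x)=\Big(\max_{g\in G}\ip{gx}{w_i}\Big)_{i=1}^p .
\]
\end{defin}

By \emph{random windows} we mean independent vectors, uniformly distributed on the unit sphere of $\Vc$. All eigenvalues of elements of $G$ are roots of unity. We set
\begin{align*}
m&=\max\{\text{order of }\lambda:\ \lambda\text{ is an eigenvalue of some }g\in G\},\\
\ell&=\min\{d,\log(2N)\}.
\end{align*}
Thus $m\ge2$ and $\ell\ge1$. The Voronoi cone of $x$ is
\[
D_x=\{w\in\Vc:\ \ip{x-gx}{w}\ge0,\ \forall g\in G\}.
\]
The next quantity measures how thin these cones can be.

\begin{defin}
For an orthogonal representation $V$ of a finite group $G$, let $R(G,V)$ be the least number $R$ such that for every $x\in V$ there is $u\in V$ with $\norm u\le R$ and
\begin{equation}\label{eq:R}
\ip{x-gx}{u}\ge\norm{x-gx},\qquad\forall g\in G.
\end{equation}
We abbreviate $R=R(G,\Vc)$.
\end{defin}

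Condition \eqref{eq:R} says that $D_x$ contains the unit ball centered at $u$. Since $G$ is nontrivial, $R\ge1$.

\subsection{Main results}

\begin{theor}\label{main}
There is an absolute constant $C$ such that the following hold for every $d$ and every $G$.
\begin{enumerate}
\item[a.] For every $p$ and every $\bw\in\Vc^p$, $\ \kappa(\Psi_\bw)\ge m/4$.
\item[b.] For $p\ge2d$ random windows, with probability at least $1-2e^{-p}$,
\[
\kappa(\Psi_\bw)\le m\,d^{C}\,(md)^{Cd/(p-2d+1)}.
\]
\end{enumerate}
\end{theor}

The last factor is at most $(md)^C$ when $p\ge3d$, and it is bounded when $p\ge2d+d\log(md)$. Hence a family of groups admits max filter embeddings of distortion polynomial in $d$ if and only if $m$ is polynomial in $d$. In that case $3d$ random windows suffice. No injective embedding can use fewer than $d$.

Theorem \ref{main} is derived from the following geometric statement.

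\begin{theor}\label{geom}
\mbox{}
\begin{enumerate}
\item[a.] For every $p$ and every $\bw\in\Vc^p$, $\ \kappa(\Psi_\bw)\ge R/\sqrt{d+1}$.
\item[b.] For $p\ge2d$ random windows, with probability at least $1-2e^{-p}$,
\[
\kappa(\Psi_\bw)\le C\,R\,\ell\,(md)^{Cd/(p-2d+1)}.
\]
\item[c.] $R\le\min\{N,\ m\,d^C\}$.
\end{enumerate}
\end{theor}

The algebraic ingredient may be of independent interest. Jordan's theorem gives an abelian subgroup of bounded index in a finite linear group, but the bound must grow faster than any exponential in the dimension. We obtain a weaker conclusion at polynomial index.

\begin{theor}\label{structure}
There is an absolute constant $C_0$ with the following property. Let $G\le U(X)$ be a finite group, where $X$ is a complex Hilbert space of dimension $D\geq 1$. Then there are a subgroup $H\le G$, a nonzero $H$-invariant subspace $W\subset X$, and a spanning set $\Bc$ of $\End(W)$ that $H$ permutes by conjugation, such that
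\[
[G:H]\cdot|\Bc|\le D^{C_0}.
\]
\end{theor}

\begin{rem}
For $p\ge2d+d\log(md)$, Theorem \ref{geom} also gives $\kappa(\Psi_\bw)\le CN\log N$. This improves the bound $N^{5/2+\epsilon}$ of \cite{MQ}. It is optimal up to the logarithm, since $m=N$ for a group of planar rotations.
\end{rem}

\begin{rem}
Suppose $S$ contains the top entry of each coorbit and at most $s$ entries of each. Then the upper bounds hold for $\Phi_{\bw,S}$ with an extra factor $\sqrt s$ (see Lemma \ref{upper}). They fail for full sorted coorbits, as Proposition \ref{full} shows.
\end{rem}

\begin{rem}
Theorem \ref{structure} uses the classification of finite simple groups, and we do not compute its exponent. The lower bounds concern $\Psi_\bw$ itself. Composing it with a linear map can reduce the distortion \cite{CIMW}.
\end{rem}

\section{Derivations of the Main Results}\label{sec3}

On a complex Hilbert space, $a^*b$ is the Hermitian product and $\ip ab$ is its real part. Operators carry the Hilbert--Schmidt norm, and $\Herm(W)$ is the real space of Hermitian operators on $W$. The proofs are organized around the following notion.

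\begin{defin}
A \emph{block model of size $M$} for $(G,\Vc)$ is a unitary representation $E$ of $G$ that contains $\Vc$ isometrically as an invariant real subspace, together with the following data.
\begin{enumerate}
\item An orthogonal decomposition $E=E_1\oplus\dots\oplus E_k$ into nonzero complex subspaces that are permuted by $G$. All eigenvalues on $E_i$ of the stabilizer $G_i$ of $E_i$ must have order at most $m$.
\item Parseval frames $\Bc_i$ of $\Herm(E_i)$ with $\sum_i|\Bc_i|\le M$, such that $g\Bc_jg^{-1}=\Bc_i$ whenever $gE_j=E_i$.
\end{enumerate}
\end{defin}

Notice that $k\le\dim_\C E\le M$ and $d\le2M$. We first construct small block models. We then use them to bound $R$ and to discretize $\Vc\times\Vc$.

\subsection{The structure of finite linear groups: Theorem \ref{structure}}

Let a finite group $G$ act projectively and unitarily on $X$. Let $\nu(G,X)$ be the minimum of $[G:H]\,|\Bc|$ over all triples $(H,W,\Bc)$ as in Theorem \ref{structure}. It depends only on the image of $G$ in $PU(X)$.

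\begin{lem}\label{nu}
\mbox{}
\begin{enumerate}
\item Let $H\le G$. Then $\nu(H,X)\le\nu(G,X)$. If $Y\ne0$ is an $H$-invariant subspace, then $\nu(G,X)\le[G:H]\,\nu(H,Y)$.
\item $\nu(G,X\otimes Y)\le\nu(G,X)\,\nu(G,Y)$ and $\nu(G\wr S_t,X^{\otimes t})\le\nu(G,X)^t$.
\item If $G\le PU(X)$ has an irreducible abelian normal subgroup $A$, then $\nu(G,X)\le(\dim X)^3$.
\end{enumerate}
\end{lem}

\begin{proof}
1. For the first claim, intersect the subgroup of a triple with $H$. For the second, a triple for $(H,Y)$ is also a triple for $(G,X)$.

2. Use the triples $(H_1\cap H_2,W_1\otimes W_2,\Bc_1\otimes\Bc_2)$ and $(H\wr S_t,W^{\otimes t},\Bc^{\otimes t})$.

3. Unitary lifts of elements of $A$ commute up to scalars. By Schur's lemma, a lift $a$ of a nontrivial element is conjugate to $\zeta a$ for some $\zeta\ne1$, so it has trace zero. Hence lifts of distinct elements are orthogonal, and $|A|\le(\dim X)^2$. The lifts span $\End(X)$ by Burnside's theorem. Take $H=G$, $W=X$, and let $\Bc$ consist of the $|A|\dim X$ lifts with determinant one.
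\end{proof}

Let $S^\lambda$ be the irreducible representation of $S_n$ attached to a partition $\lambda$, and let $f^\lambda$ be its dimension. The next estimate is related to the virtual degrees of Larsen and Shalev \cite{LaSh}. We give a direct proof.

\begin{lem}\label{young}
Every irreducible representation $Y$ of $A_n$ is contained in $\Ind_H^{A_n}\varepsilon$, for some subgroup $H$ of index at most $(2\dim Y)^C$ and some linear character $\varepsilon$ of $H$.
\end{lem}

\begin{proof}
We show that $S^\lambda$ contains a line invariant under a subgroup of $S_n$ of index at most $(f^\lambda)^C$. Then $S^\lambda$ embeds in a monomial representation of at most that dimension. This suffices, since $Y$ lies in the restriction of some $S^\lambda$ with $f^\lambda\le2\dim Y$.

We use induction on $n$. Tensoring with the sign character preserves invariant lines, so we may assume that the first row of $\lambda$, of length $a$, is at least as long as the first column. Remove this row to obtain a partition $\mu$ of $k=n-a$. The case $k=0$ is trivial, so let $k\ge1$ and $a\ge2$. By Pieri's rule, the restriction of $S^\lambda$ to $S_a\times S_k$ contains $1\otimes S^\mu$. It remains to prove
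\begin{equation}\label{eq:hook}
\binom nk\le(f^\lambda/f^\mu)^C.
\end{equation}
Let $b_1\le\dots\le b_a<a$ be the column lengths of $\mu$, padded with zeros. Their sum is $k$. The hook length formula gives
\[
\frac{f^\lambda}{f^\mu}=\prod_{i=1}^a\frac{i+k}{i+b_i}=\binom nk e^{-\Sigma},\qquad \Sigma=\sum_{i=1}^a\log\Big(1+\frac{b_i}{i}\Big).
\]
If $k\ge7a$, then $\Sigma\le\log\binom{2a}a\le a\log4$ and $\binom nk\ge8^a$. If $k<7a$, then $\binom nk\ge(8/7)^k$, and Chebyshev's sum inequality gives $\Sigma\le\sum_i b_i/i\le k(1+\log a)/a$. So $\Sigma\le\frac23\log\binom nk$ for all but finitely many partitions. For the exceptions we still have $f^\lambda/f^\mu>1$, because $b_1<k$. This proves \eqref{eq:hook}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{structure}}

We prove $\nu(G,X)\le D^{C_0}$ for all projective actions by induction on $D$. The constant $C_0\ge3$ is subject to finitely many absolute lower bounds that appear below. The case $D=1$ is trivial. Let $D\geq2$. By lifting to $SU(X)$ we may assume $G\le U(X)$. Let $\bar G$ be its image in $PU(X)$. By Lemma \ref{nu}(1) and induction we may assume that $G$ is irreducible.

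\smallskip
\emph{Step 1: Reduction to a simple group.}
Let $Q$ be a normal subgroup of $G$. If $X$ has $k\ge2$ isotypic components under $Q$, then the stabilizer of one of them gives $\nu(G,X)\le k(D/k)^{C_0}\le D^{C_0}$. If $X$ is isotypic, but $Q$ is neither scalar nor irreducible, then Proposition \ref{clifford} writes $X$ as a tensor product of two smaller projective representations, and Lemma \ref{nu}(2) applies. So we may assume that every nonscalar normal subgroup is irreducible.

Take a minimal normal subgroup of $\bar G$. If it is abelian, Lemma \ref{nu}(3) applies. Otherwise it is a product of $t$ copies of a nonabelian simple group $T$. The commutator subgroups $L_1,\dots,L_t$ of the preimages of these copies are quasisimple, commute with each other, and are permuted transitively by $G$. Their product is irreducible. Thus $X=X_1\otimes\dots\otimes X_t$, where $L_i$ acts on the $i$-th factor and spans $\End(X_i)$.

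Suppose $t\ge2$. An element of $G$ that conjugates $L_1$ to $L_i$ induces a $*$-isomorphism $\End(X_1)\to\End(X_i)$. This is implemented by a unitary, which we use to identify $(X_i,L_i)$ with $(X_1,L_1)$. Each element of $G$, composed with a suitable permutation of the factors, normalizes every $L_i$ and is therefore a tensor product of unitaries normalizing $L_1$. Hence $\bar G\le A\wr S_t$, where $A$ is the image in $PU(X_1)$ of the normalizer of $L_1$. By Schur's lemma $A$ embeds in $\Aut(L_1)$, so it is finite. Lemma \ref{nu} and induction give $\nu(G,X)\le\nu(A,X_1)^t\le D^{C_0}$.

We are left with $t=1$. Then $L=L_1$ is quasisimple and irreducible, $T\le\bar G\le\Aut(T)$, and
\begin{equation}\label{eq:out}
\nu(G,X)\le|\Out(T)|\,\nu(L,X).
\end{equation}
We go through the three cases of Proposition \ref{cfsg}. In the first case, the trivial subgroup and any line give $\nu(G,X)\le|\Aut(T)|\le D^C$.

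\smallskip
\emph{Step 2: Alternating groups.}
If $L=A_n$, then Lemma \ref{young} and Frobenius reciprocity give $\nu(L,X)\le(2D)^C$.

Otherwise $L$ is the preimage of $A_n\subset SO(n)$ in $\mathrm{Spin}(n)$, and its central involution acts on $X$ as $-I$. Choose $\lfloor n/4\rfloor$ Klein four-groups in $A_n$ supported on disjoint sets of four letters. Their preimages are commuting quaternion groups, which span commuting unital copies of $M_2(\C)$ in $\End(X)$. Hence $D\ge2^{\lfloor n/4\rfloor}$.

Let $\Delta$ be the spin module of the complex Clifford algebra on $2\lceil n/2\rceil$ generators. It has dimension $2^{\lceil n/2\rceil}$. The signed monomials in the generators span $\End(\Delta)$, they number at most $2^{n+2}$, and $L$ permutes them by conjugation. An irreducible constituent $Y$ of $X\otimes\Delta^*$ is a representation of $A_n$. Take $H$ and $\varepsilon$ from Lemma \ref{young}, and let $\tilde H$ be the preimage of $H$ in $L$. Then
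\[
X\subset Y\otimes\Delta\subset\Ind_{\tilde H}^L(\varepsilon\otimes\Delta).
\]
So $X$ has a nonzero $\tilde H$-invariant subspace $W$ that is isomorphic to a subrepresentation of $\varepsilon\otimes\Delta$. The compressions of the signed monomials to $W$ form an $\tilde H$-invariant spanning set of $\End(W)$. Therefore
\[
\nu(L,X)\le(2D\dim\Delta)^C\,2^{n+2},
\]
which is at most a fixed power of $D$. In both cases \eqref{eq:out} finishes the step, since $|\Out(T)|=2$. The induction hypothesis was not used here.

\smallskip
\emph{Step 3: Classical groups of large dimension.}
Let $n,q,c$ and $P,Q,K\le L$ be as in Proposition \ref{cfsg}(3). Decompose $X=\bigoplus_\theta X_\theta$ into isotypic components under $Q$, and let $I_\theta$ be the stabilizer of $X_\theta$ in $P$. By Proposition \ref{clifford}, $X_\theta=X'_\theta\otimes X''_\theta$, where $I_\theta$ acts projectively on both factors, and $Q$ acts irreducibly on the first and trivially on the second. Put
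\[
b_\theta=[P:I_\theta]\dim X'_\theta,\qquad\text{so that}\qquad \dim X''_\theta\le D/b_\theta.
\]
Suppose $b_\theta<q^{cn}$. Then $K$ acts trivially on the permutation module $\C[P/I_\theta]$, so $K\le I_\theta$. Its projective action on $X'_\theta$ is trivial as well, so $K$ commutes with $Q$ on $X_\theta$. This cannot hold for every $\theta$, because $K$ does not centralize $Q$.

Fix $\theta$ with $b=b_\theta\ge q^{cn}$. Since $Q$ has class at most two, its image in $PU(X'_\theta)$ is abelian. Apply Lemma \ref{nu}(3) to $X'_\theta$ and the induction hypothesis to $X''_\theta$. Together with \eqref{eq:out}, this gives
\[
\nu(G,X)\le q^{2n}\,[P:I_\theta]\,(\dim X'_\theta)^3\,(D/b)^{C_0}\le b^{\,2/c+3-C_0}D^{C_0}.
\]
The induction closes when $C_0\ge3+2/c$. \hfill$\Box$

\begin{cor}\label{model}
Every $(G,\Vc)$ has a block model of size $2d^{C_0}$.
\end{cor}

\begin{proof}
Write the complexification of $\Vc$ as an orthogonal sum of irreducible representations. For each summand $X$ take $H\le G$, $W$ and $\Bc$ with $[G:H]\,|\Bc|\le(\dim X)^{C_0}$. The operators $B+B^*$ and $i(B-B^*)$, $B\in\Bc$, form an $H$-invariant spanning set of $\Herm(W)$. Its frame operator commutes with $H$, so the associated canonical Parseval frame is also $H$-invariant.

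By Frobenius reciprocity and Schur's lemma, $X$ embeds isometrically in $\Ind_H^GW$. The blocks of this representation are the $[G:H]$ translates of $W$, and we transport the frame to each of them. The eigenvalues of $H$ on $W$ have order at most $m$, because $W\subset X$. Now take the direct sum over all summands $X$.
\end{proof}

\subsection{The width of the Voronoi cones}

The parameter $m$ enters the upper bounds only through the next lemma. It says that a small displacement $a-ha$ can be recovered from the corresponding displacement of $aa^*$.

\begin{lem}\label{phase}
Let $h$ be a unitary whose eigenvalues are roots of unity of order at most $m$. For a vector $a$, put $\delta=a-ha$ and $Z=aa^*-(ha)(ha)^*$. Then
\begin{enumerate}
\item $\dist(a,\ker(I-h))\le\frac m4\norm\delta$;
\item $\norm a\norm\delta\le\norm Z+\frac m4\norm\delta^2$;
\item $Zv=(a^*v)\,\delta$ for every $v\in\ker(I-h)$.
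\end{enumerate}
\end{lem}

\begin{proof}
Every eigenvalue $\lambda\ne1$ satisfies $|1-\lambda|\ge2\sin(\pi/m)\ge4/m$. Expanding $a$ in eigenvectors gives part 1, and also $|a^*\delta|\le\frac m4\norm\delta^2$. The component $\delta^\perp$ of $\delta$ orthogonal to $\C a$ satisfies
\[
\norm a^2\norm{\delta^\perp}^2=\norm a^4-|a^*ha|^2=\tfrac12\norm Z^2.
\]
These two facts prove part 2. Part 3 follows from $(ha)^*v=a^*v$.
\end{proof}

\begin{lem}\label{width}
\mbox{}
\begin{enumerate}
\item $R(G,V)\le|G|$, and $R(G,V')\le R(G,V)$ for every invariant subspace $V'\subset V$.
\item Suppose $G$ permutes the summands of an orthogonal decomposition $E=E_1\oplus\dots\oplus E_k$, with stabilizers $G_i$. Then
\[
R(G,E)\le k^{3/2}\big(1+\max_iR(G_i,E_i)\big).
\]
\item Suppose a finite group $H$ acts unitarily on $W$, with eigenvalues of order at most $m$, and permutes a Parseval frame $\Bc$ of $\Herm(W)$. Then $R(H,W)\le4|\Bc|^{3/2}+m/2$.
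\end{enumerate}
In particular, if $(G,\Vc)$ has a block model of size $M$, then $R\le3mM^3$.
\end{lem}

\begin{proof}
1. The function $\psi(z)=\sum_{x'\in[x]}\norm{z-x'}$ is invariant. By convexity,
\[
\psi(z)\ge\psi(x)+\ip{z-x}{u}+\norm{z-x},\qquad u=\sum_{x'\in[x]\setminus\{x\}}\frac{x-x'}{\norm{x-x'}}.
\]
Setting $z=gx$ gives \eqref{eq:R}. For the second claim, project $u$ onto $V'$.

2. Let $x=(x_1,\dots,x_k)$ and $R_0=\max_iR(G_i,E_i)$. Choose $v_i\in E_i$ of norm at most $R_0$ that satisfies \eqref{eq:R} for $x_i$ and $G_i$. On the disjoint union of the summands, define
\[
\psi_i(z)=\max_{g:\ gE_j=E_i}\big(\ip{gz}{v_i}+\norm{gz-x_i}\big),\qquad z\in E_j,
\]
with $\psi_i=0$ on $E_j$ if there is no such $g$. This function is $G$-invariant, and it is convex and $(R_0+1)$-Lipschitz on each $E_j$. The choice of $v_i$ gives $\psi_i(x_i)=\ip{x_i}{v_i}$. Taking $g=1$ then gives
\[
\psi_i(z)\ge\psi_i(x_i)+\ip{z-x_i}{v_i}+\norm{z-x_i},\qquad z\in E_i.
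\]
Let $\psi=\sum_j\psi_j$. Let $u_i\in E_i$ be the sum of $v_i$ and of subgradients at $x_i$ of the functions $\psi_j|_{E_i}$, $j\ne i$. Then $\norm{u_i}\le k(R_0+1)$ and
\[
\psi(z)\ge\psi(x_i)+\ip{z-x_i}{u_i}+\norm{z-x_i},\qquad z\in E_i.
\]
Put $z=(gx)_i$ and sum over $i$. The values of $\psi$ cancel by invariance. With $u=(u_1,\dots,u_k)$ we obtain
\[
\ip{x-gx}{u}\ge\sum_i\norm{(gx)_i-x_i}\ge\norm{x-gx}.
\]

3. The frame coefficients embed $\Herm(W)$ isometrically into the permutation representation $\R^{\Bc}$. By parts 1 and 2, $R(H,\Herm(W))\le R_1:=|\Bc|^{3/2}$. By homogeneity it suffices to treat a unit vector $x\in W$. Let $U\in\Herm(W)$, $\norm U\le R_1$, satisfy \eqref{eq:R} for $xx^*$. For $h\in H$, define $\delta$ and $Z$ as in Lemma \ref{phase} with $a=x$. Then
\[
\norm Z\le x^*Ux-(hx)^*U(hx)=2\ip{\delta}{Ux}-\delta^*U\delta\le2\ip\delta{Ux}+R_1\norm\delta^2.
\]
Since $\norm\delta^2=2\ip\delta x$, Lemma \ref{phase}(2) yields
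\[
\norm\delta\le\ip{\delta}{2Ux+(2R_1+m/2)x}.
\]
This proves part 3. Finally, parts 1--3 give $R\le M^{3/2}(1+4M^{3/2}+m/2)\le3mM^3$.
\end{proof}

\subsection{Reduction to finitely many pairs}

An ordinary net in $\Vc\times\Vc$ does not control the lower Lipschitz constant, since differences of orbit points occur at arbitrarily small scales. We need a net that approximates the directions of all these differences at once. Let $\Ac$ be the set of linear maps
\[
(x,y)\mapsto gx-hx,\qquad(x,y)\mapsto gy-hy,\qquad(x,y)\mapsto gx-hy\qquad(g,h\in G).
\]

\begin{prop}\label{net}
Suppose $(G,\Vc)$ has a block model of size $M$, and let $0<\eta<1$. There is a set $\Nc\subset\Vc^2$ with
\[
|\Nc|\le(Mm)^{Cd}\,\eta^{-(2d-1)}
\]
and the following property. For each $z'\in\Vc^2$ there is $z\in\Nc$ such that, for every $A\in\Ac$,
\begin{equation}\label{eq:net}
\norm{Az-\lambda Az'}\le\eta\norm{Az}\qquad\text{for some }\lambda=\lambda(A)>0.
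\end{equation}
\end{prop}

The bound does not involve $N$. The exponent $2d-1$ is what allows us to work with as few as $2d$ windows.

We first describe the counting tool. Let $\Fc$ be a list of $s$ functions on $\Vc^2$ of the form $P/\sqrt Q$. Here $P$ and $Q\ge0$ are polynomials of degree at most two, and where $Q=0$ we require $P=0$ and give the function the value zero. Let $1/\epsilon$ be a positive integer. Call two points \emph{$(\Fc,\epsilon)$-equivalent} if $f-tf'$ has the same sign at both, for all $f,f'\in\Fc$ and all $t\in\epsilon\Z\cap[-1,1]$.

\begin{lem}\label{classes}
There are at most $(Cs^2/\epsilon)^{2d}$ equivalence classes. If all functions in $\Fc$ are positively homogeneous of degree one, there are at most $(Cs^2/\epsilon)^{2d-1}$.

On each class, the ordering of the numbers $|f|$, $f\in\Fc$, is constant. If $z,z'$ are equivalent and $F$ is any vector of functions from $\Fc$, then
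\begin{equation}\label{eq:ratio}
\norm{F(z)-\lambda F(z')}_\infty\le\epsilon\norm{F(z)}_\infty\qquad\text{for some }\lambda>0.
\end{equation}
\end{lem}

\begin{proof}
The sign of $P/\sqrt Q-tP'/\sqrt{Q'}$ is determined by the signs of $P$, $P'$ and $P^2Q'-t^2P'^2Q$. The first count therefore follows from Proposition \ref{warren}. In the homogeneous case it suffices to count classes at the origin and on the $4d$ affine hyperplanes $z_j=\pm1$, each of dimension $2d-1$.

The values $t=\pm1$ determine the ordering of the $|f|$, and $t=0$ determines the sign of each $f$. Let $f'$ be an entry of $F$ of largest modulus on the class. If it vanishes, then $F(z)=F(z')=0$. Otherwise the values of each ratio $f/f'$ at $z$ and $z'$ differ by at most $\epsilon$, and we take $\lambda=f'(z)/f'(z')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{net}]
By a \emph{block} we mean one of the $2k$ components $x_i,y_i\in E_i$, viewed as a linear function of $z=(x,y)$. Coordinates refer to fixed real orthonormal bases of the $E_i$. For an ordered pair of blocks $a,b$, with values in $E_i$ and $E_j$ respectively, call $g\in G$ \emph{admissible} if $gE_j=E_i$. We consider only pairs that have admissible elements.

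\smallskip
\emph{Step 1: Aligning the blocks.}
Let $\Lambda=10m+6\sqrt M$. We partition $\Vc^2$ into at most $(Mm)^{Cd}$ classes such that, on each class, each pair $a,b$ has a fixed admissible element $g_0=g_0(a,b)$ satisfying
\begin{equation}\label{eq:align}
\norm{g_0b-gb}\le\Lambda\norm{a-gb}\qquad\text{for all admissible }g.
\end{equation}

Let $\Fc_0$ consist of the coordinates of all blocks and of all forms $a^*Ba-b^*B'b$ with $B\in\Bc_i$, $B'\in\Bc_j$. Put $\tau=1/(5m)$, and use $(\Fc_0,\epsilon_0)$-equivalence with $1/\epsilon_0=\lceil Cm\sqrt M\rceil$. Lemma \ref{classes} gives the required number of classes.

Fix a class, a point $z_0$ in it, and a pair $a,b$. If $(a,b)$ vanishes at $z_0$, it vanishes on the whole class, and any admissible $g_0$ works. Otherwise set
\[
\rho_g=\frac{\norm{a-gb}}{\max(\norm a,\norm b)},\qquad P_g=\max_{B\in\Bc_i}\big|a^*Ba-b^*(g^{-1}Bg)b\big|.
\]
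By \eqref{eq:ratio} and the choice of $\epsilon_0$, each $\rho_g$ varies by at most $\tau$ on the class. Let $\Gamma$ be the set of admissible $g$ with $\rho_g(z_0)\le2\tau$. Choose $g_0\in\Gamma$ minimizing $P_g(z_0)$, or any admissible $g_0$ if $\Gamma$ is empty. By Lemma \ref{classes}, a minimizer at $z_0$ is a minimizer at every point of the class.

We check \eqref{eq:align} at an arbitrary point of the class. If $\rho_g>\tau$, then $\norm{g_0b-gb}\le2\norm b\le10m\norm{a-gb}$. If $\rho_g\le\tau$, then $g\in\Gamma$, $\rho_{g_0}\le3\tau$, and $\max(\norm a,\norm b)\le\norm b/(1-\tau)$. Hence
\[
\norm{g_0b-gb}\le\frac{4\tau}{1-\tau}\norm b\le\frac{\norm b}m.
\]
Apply Lemma \ref{phase}(2) to $b$ and $h=g_0^{-1}g\in G_j$, and use the Parseval identity:
\begin{align*}
\tfrac34\norm b\norm{g_0b-gb}&\le\norm{(g_0b)(g_0b)^*-(gb)(gb)^*}\le\sqrt M(P_{g_0}+P_g)\\
&\le2\sqrt M\,P_g\le2\sqrt M(\norm a+\norm b)\norm{a-gb}.
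\end{align*}
Since $b\neq0$ and $\norm a\le\frac54\norm b$, this proves \eqref{eq:align}.

\smallskip
\emph{Step 2: Refining the classes.}
Fix a class from Step 1. Let $\Fc_1$ consist of the coordinates of all blocks, the coordinates of all vectors $a-g_0(a,b)b$, and the functions
\[
\frac{b^*(B-B')b}{\norm b},\qquad B,B'\in\Bc_j,
\]
for every $j$ and both blocks $b$ with values in $E_j$. These are at most $CM^2$ functions, all positively homogeneous of degree one. Subdivide the class by $(\Fc_1,\epsilon)$-equivalence, where $1/\epsilon=\lceil(Mm)^{C'}/\eta\rceil$ and $C'$ is a large absolute constant. Let $\Nc$ contain one point of each nonempty piece. Lemma \ref{classes} gives the bound on $|\Nc|$.

\smallskip
\emph{Step 3: Verifying \eqref{eq:net}.}
Let $z,z'$ lie in the same piece and let $A\in\Ac$. After composing $A$ with an element of $G$, each of its $k$ components has the form
\[
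a-gb=(a-g_0b)+g_0(b-hb),\qquad h=g_0^{-1}g\in G_j.
\]
By \eqref{eq:align}, both terms have norm at most $(\Lambda+1)\norm{Az}$ at $z$. We express them through functions from $\Fc_1$ that are correspondingly small at $z$. For $a-g_0b$ we use its own coordinates. For $b-hb$ there are two cases.

\textbf{Case 1:} $\norm{b-hb}\ge\norm b/m$ at $z$. We use the coordinates of $b$, followed by the fixed linear map $I-h$. At $z$ these coordinates are at most $m\norm{b-hb}$ in modulus.

\textbf{Case 2:} $\norm{b-hb}<\norm b/m$ at $z$. By Lemma \ref{phase}(1) there is a unit vector $v\in E_j$ with $hv=v$ and $|b^*v|\ge\frac34\norm b$ at $z$. By \eqref{eq:ratio}, $b\neq0$ at $z'$ too, and the values of $b/\norm b$ at $z$ and $z'$ differ by at most $C\sqrt M\epsilon$. So the values of $\norm b/(b^*v)$ at these points have modulus at most $2$ and differ by at most $C\sqrt M\epsilon$. At both points, Lemma \ref{phase}(3) and the frame expansion give
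\[
b-hb=\frac{\norm b}{b^*v}\sum_{B\in\Bc_j}\frac{b^*(B-h^{-1}Bh)b}{\norm b}\,Bv.
\]
The coefficients in the sum belong to $\Fc_1$, and their modulus is at most $\norm{bb^*-(hb)(hb)^*}/\norm b\le2\norm{b-hb}$.

Collect all the functions used into one vector $F$. We have shown that $Az=TF(z)$ and $Az'=T'F(z')$ for linear maps $T,T'$ with
\[
\norm{T'}_{\infty\to2}\le CM,\qquad\norm{T-T'}_{\infty\to2}\le CM^2\epsilon,
\]
and that $\norm{F(z)}_\infty\le m(\Lambda+1)\norm{Az}$. With $\lambda$ from \eqref{eq:ratio},
\begin{align*}
\norm{Az-\lambda Az'}&\le\norm{(T-T')F(z)}+\norm{T'(F(z)-\lambda F(z'))}\\
&\le CM^2m(\Lambda+1)\,\epsilon\,\norm{Az}.
\end{align*}
This is at most $\eta\norm{Az}$ when $C'$ is large enough.
\end{proof}

\subsection{Random windows}

\begin{defin}
Let $x\not\sim y$ and $t>0$. A vector $w$ is \emph{$t$-good} for $(x,y)$ if there are $g,h\in G$ such that
\begin{align}
\ip{gx-g'x}{w}&\ge t\norm{gx-g'x},\qquad\forall g'\in G,\label{eq:g1}\\
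\ip{hy-g'y}{w}&\ge t\norm{hy-g'y},\qquad\forall g'\in G,\label{eq:g2}\\
|\ip{gx-hy}{w}|&\ge t\norm{gx-hy}.\label{eq:g3}
\end{align}
\end{defin}

\begin{lem}\label{smallball}
For each pair $x\not\sim y$, a random window fails to be $t$-good with probability at most $CR\sqrt{d\ell}\,t$.
\end{lem}

\begin{proof}
Let $\xi$ be a standard Gaussian vector in $\Vc$, with law $\gamma$. We show that $\xi$ fails to be $t$-good with probability at most $CR\sqrt\ell\,t$, for every $t>0$. The lemma follows from this. Indeed, $\xi/\norm\xi$ is independent of the event $\norm\xi\le\sqrt{2d}$, which has probability at least $1/2$. On this event, if $\xi/\norm\xi$ is not $t$-good, then $\xi$ is not $t\sqrt{2d}$-good.

We may assume $Rt\le1$. Let $\Omega_x$ be the set of vectors for which no $g$ satisfies \eqref{eq:g1}. Choose $u$ as in \eqref{eq:R}, so that $D_x+tu\subset D_x\setminus\Omega_x$. The cones $D_{x'}$, $x'\in[x]$, tile $\Vc$ and are permuted transitively by $G$. So an invariant function has the same Gaussian mean on $D_x$ as on $\Vc$. In particular,
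\[
\Ex[\ip u\xi\mid\xi\in D_x]\le\Ex\max_g\ip{gu}\xi\le R\min\{\sqrt d,\sqrt{2\log N}\}\le R\sqrt{2\ell}.
\]
The set $\Omega_x$ is invariant too. A change of variables and Jensen's inequality give
\begin{align*}
1-\gamma(\Omega_x)\ge\frac{\gamma(D_x+tu)}{\gamma(D_x)}&=\Ex\big[e^{-t\ip u\xi-t^2\norm u^2/2}\mid\xi\in D_x\big]\\
&\ge\exp\big(-tR\sqrt{2\ell}-t^2R^2/2\big).
\end{align*}
Hence $\gamma(\Omega_x)\le2R\sqrt\ell\,t$, and likewise for $y$.

It remains to treat \eqref{eq:g3}. For every closed interval $J\subset\R$, the standard Gaussian measure $\gamma_1$ satisfies
\begin{equation}\label{eq:interval}
\gamma_1(J\cap(-t,t))\le Ct\,\gamma_1(J)+C\gamma_1(\{s\in J:\dist(s,\partial J)<t\}).
\end{equation}
To see this, recall that $t\le1$ and suppose $J$ meets $(-t,t)$. If $|J|\ge1$, then $\gamma_1(J)\ge c$ and the first term suffices. Otherwise $J\subset[-2,2]$, where the density is comparable to a constant, and the last set has length $\min(|J|,2t)$.

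Consider a cell $K=D_{gx}\cap D_{hy}$, and let $e$ be the unit vector along $gx-hy$. Every line parallel to $e$ meets $K$ in an interval. Every point of $K$ at distance less than $t$ from $\partial K$ lies in $\Omega_x\cup\Omega_y$. Integrating \eqref{eq:interval} over these lines gives
\[
\gamma(\{\xi\in K:|\ip e\xi|<t\})\le Ct\,\gamma(K)+C\gamma(K\cap(\Omega_x\cup\Omega_y)).
\]
The cells indexed by $[x]\times[y]$ partition $\Vc$ up to a null set. Summing over them completes the proof.
\end{proof}

\begin{lem}\label{upper}
For $p\ge d$ random windows, with probability at least $1-e^{-p}$, we have $\beta(\Phi_{\bw,S})\le C\sqrt{s\ell p/d}$ whenever $S$ contains at most $s$ entries of each coorbit.
\end{lem}

\begin{proof}
Sorting does not increase the maximum norm of a difference. So $\beta(\Phi_{\bw,S})\le\sqrt s\max_{\norm v=1}F(v)$, where $F$ is the seminorm defined by
\[
F(v)^2=\sum_{i=1}^p\max_g\ip{gv}{w_i}^2.
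\]
Let $v$ be a unit vector. Clearly $F(v)^2\le p$. Write a standard Gaussian vector as $\xi=\norm\xi w$. By Jensen's inequality, $\Ex e^{d\ip vw^2/4}\le\Ex e^{\ip v\xi^2/4}=\sqrt2$. Thus $\Ex e^{dF(v)^2/4}\le(\sqrt2N)^p$, and
\[
F(v)^2\le\frac{4p}d\big(\log(\sqrt2N)+3\big)
\]
except with probability $e^{-3p}$. Take a union bound over a $\frac12$-net of the sphere with at most $5^d$ points. The maximum of $F$ on the sphere is at most twice its maximum on the net.
\end{proof}

\noindent{\bf Proof of Theorem \ref{geom}}

Part c. Combine Corollary \ref{model} with Lemma \ref{width}.

\smallskip
Part b. Put $r=p-2d+1$. For $0<\theta<1$, to be chosen below, let $\eta=\theta/(C_1R\sqrt{d\ell})$. By Lemma \ref{smallball} we may fix $C_1\geq1$ so that a random window fails to be $2\eta$-good for a given pair with probability at most $\theta$. By Corollary \ref{model} and part c, the set of Proposition \ref{net} satisfies
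\[
|\Nc|\le(md)^{C_2d}\,\theta^{-(2d-1)}.
\]
Fix $(x,y)\in\Nc$ with $x\not\sim y$. If fewer than $r/2$ windows are $2\eta$-good for it, then more than $2d-1+r/2$ are not. This has probability at most $2^p\theta^{2d-1+r/2}$. Choose
\[
\theta=\big((2e)^p(md)^{C_2d}\big)^{-2/r}.
\]
By a union bound, with probability at least $1-e^{-p}$, every such pair has at least $r/2$ good windows. Assume that this event and the event of Lemma \ref{upper} both occur.

Let $z'=(x',y')$ with $x'\not\sim y'$, and take $z=(x,y)\in\Nc$ as in Proposition \ref{net}. By \eqref{eq:net}, $Az=0$ implies $Az'=0$, so $x\not\sim y$. Let $w$ be a $2\eta$-good window for $z$, with group elements $g,h$. By \eqref{eq:net}, \eqref{eq:g1} and \eqref{eq:g2},
\[
\ip{gx'-g'x'}w\ge0\quad\text{and}\quad\ip{hy'-g'y'}w\ge0,\qquad\forall g'\in G.
\]
Thus $\Phi_{w,1}(x')-\Phi_{w,1}(y')=\ip{Az'}w$ for the map $A(x,y)=gx-hy$. By \eqref{eq:net} and \eqref{eq:g3},
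\[
\lambda|\ip{Az'}w|\ge\eta\norm{Az}\ge\tfrac\eta2\,\lambda\norm{Az'}\ge\tfrac\eta2\,\lambda\,\dis([x'],[y']).
\]
Summing squares over the good windows gives $\alpha(\Psi_\bw)\ge\frac\eta2\sqrt{r/2}$. With Lemma \ref{upper} we obtain
\[
\kappa(\Psi_\bw)\le CR\,\ell\,\theta^{-1}\sqrt{p/r}.
\]
Since $p\le r+2d$, we have $\sqrt{p/r}\le e^{d/r}$ and $\theta^{-1}\le(2e)^2(md)^{Cd/r}$. This proves part b.

\smallskip
Part a. Write $\alpha,\beta$ for the constants of $\Psi_\bw$, and assume $\alpha>0$. Fix $x\in\Vc$. If $G$ fixes $x$, then $u=0$ satisfies \eqref{eq:R}, so assume it does not. Choose a point $x'$ with trivial stabilizer such that $\ip{x'}{\cdot}$ has a unique maximizer $w_i'$ on each orbit $[w_i]$. Such points are dense. If $x'$ is close enough to $x$, then $w_i'$ also maximizes $\ip x\cdot$ on $[w_i]$, so $w'_i\in D_x$.

Near $x'$ the quotient map is isometric, and $\Psi_\bw$ agrees with the linear map $Tv=(\ip v{w_i'})_i$. Hence $\alpha\norm v\le\norm{Tv}\le\beta\norm v$ for all $v$. For each $g$ with $gx\ne x$, put $e_g=(x-gx)/\norm{x-gx}$. The vector $Te_g$ has nonnegative entries.

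Let $v$ be the point of least norm in the convex hull of the $e_g$. By Carath\'eodory's theorem, $v=\sum_gt_ge_g$ is a convex combination with at most $d+1$ terms. Nonnegativity of the entries gives
\[
\beta^2\norm v^2\ge\norm{Tv}^2\ge\sum_gt_g^2\norm{Te_g}^2\ge\frac{\alpha^2}{d+1}.
\]
Minimality of $v$ gives $\ip{e_g}v\ge\norm v^2$. So $u=v/\norm v^2$ satisfies \eqref{eq:R}, and $\norm u\le\sqrt{d+1}\,\beta/\alpha$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}}

Part b follows from parts b and c of Theorem \ref{geom}, since $\ell\le d$.

For part a we may assume $m\ge4$. Some element $g\in G$ has the eigenvalue $e^{2\pi i/m}$. So there are orthonormal vectors $x,v$ with
\[
g^{\pm1}x=\cos(2\pi/m)\,x\pm\sin(2\pi/m)\,v.
\]
If $w'$ maximizes $\ip x\cdot$ on $[w_i]$, then $\ip x{w'}\ge\ip{g^{\pm1}x}{w'}$. This means
\[
|\ip v{w'}|\le\tan(\pi/m)\,\Phi_{w_i,1}(x).
\]
For small $t>0$ we have $\dis([x+tv],[x])=t$, and every maximizer for $x+tv$ is a maximizer for $x$. Therefore
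\[
\alpha t\le\norm{\Psi_\bw(x+tv)-\Psi_\bw(x)}\le t\tan(\pi/m)\norm{\Psi_\bw(x)}\le t\tan(\pi/m)\,\beta.
\]
Hence $\kappa(\Psi_\bw)\ge\cot(\pi/m)\ge m/4$. \hfill$\Box$

\subsection{Additional Results}

Keeping more entries of each coorbit can only help injectivity. We now show that it can destroy stability. The group below has $m=2$, so $3d$ random max filters have polynomial distortion by Theorem \ref{main}.

\begin{prop}\label{full}
Let $G$ be the group that changes the signs of an even number of coordinates of $\R^d$. For every $p$ and every $\bw\in(\R^d)^p$, the full sorted coorbit embedding satisfies $\kappa(\Phi_\bw)\ge ce^{cd}$.
\end{prop}

\begin{proof}
Let $\Sigma=\sum_i\norm{w_i}^2$, which we may assume positive. Averaging $\norm{\Phi_\bw(\cdot)}^2$ over the standard basis gives $\beta(\Phi_\bw)^2\ge N\Sigma/d$.

Let $x$ be uniformly distributed in $[1,2]^d$, and let $y=(-x_1,x_2,\dots,x_d)$. Then $\dis([x],[y])\ge2$. Fix a unit window $v$. Let $F_x$ and $F_y$ be the distribution functions of $\ip{gx}v$ and $\ip{gy}v$, for $g$ uniform in $G$. The corresponding characteristic functions differ by $2i^d\prod_j\sin(tx_jv_j)$. Put $\sigma=\sup_{s\in\R}\int_1^2\sin^2(sr)\,dr$. The integral is continuous in $s$, is less than $1$, and tends to $1/2$ at infinity, so $\sigma<1$. By Plancherel's theorem and independence,
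\begin{align*}
\Ex\norm{F_x-F_y}_{L^2}^2&=\frac2\pi\int_\R\frac{\prod_j\Ex\sin^2(tx_jv_j)}{t^2}\,dt\\
&\le\frac2\pi\,\sigma^{d-1}\,\Ex\int_\R\frac{\sin^2(tx_1v_1)}{t^2}\,dt\le4\sigma^{d-1}.
\end{align*}
All coorbit entries lie in an interval of length $4\sqrt d$. The $\ell^1$ distance between the two sorted coorbits equals $N\norm{F_x-F_y}_{L^1}$. Hence
\[
\Ex\norm{\Phi_v(x)-\Phi_v(y)}^2\le N(4\sqrt d)^{3/2}\,\Ex\norm{F_x-F_y}_{L^2}\le16Nd^{3/4}\sigma^{(d-1)/2}.
\]
Scaling and summing over the windows gives $\alpha(\Phi_\bw)^2\le4N\Sigma\,d^{3/4}\sigma^{(d-1)/2}$. So $\kappa(\Phi_\bw)^2\ge\frac14d^{-7/4}\sigma^{-(d-1)/2}$.
\end{proof}

\section{Application to permutation groups}\label{sec4}

Many symmetries in applications permute coordinates. For these the bounds have explicit exponents and do not depend on the classification of finite simple groups.

\begin{prop}\label{perm}
Let $G$ be any nontrivial group of coordinate permutations of $\R^d$. For $p\ge3d$ random windows, $\kappa(\Psi_\bw)\le d^C$ with probability at least $1-2e^{-p}$. For $p\ge2d+d\log d$ random windows, with the same probability,
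\[
\kappa(\Psi_\bw)\le Cd^{3/2}\ell\le Cd^{5/2}.
\]
In this second range the following special bounds hold.
\begin{enumerate}
\item (Point clouds.) If $S_n$ permutes the rows of $\R^{n\times k}$, then $\kappa(\Psi_\bw)\le Cn^{5/2}\log n$, independently of $k$.
\item (Weighted graphs.) If $S_n$ acts on $\R^{n\times n}$ by conjugation, then $\kappa(\Psi_\bw)\le Cn^4\log n$.
\item (Translations.) If $\Z_d$ acts on $\R^d$ by cyclic shifts, then $d/4\le\kappa(\Psi_\bw)\le Cd\log d$.
\end{enumerate}
\end{prop}

\begin{proof}
The order of an eigenvalue of a permutation matrix divides the length of one of its cycles, so $m\le d$. The space $E=\C^d$, with the coordinate lines as blocks and $\Bc_i=\{1\}$, is a block model of size $d$. It replaces Corollary \ref{model} in the proof of Theorem \ref{geom}. The stabilizers act trivially on these blocks, so Lemma \ref{width} gives $R\le d^{3/2}$. The general bounds follow.

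For $S_n$ we have $\ell\le Cn\log n$. In case 1, Lemma \ref{width}(2) with the rows as summands gives $R\le n^{3/2}$. In case 2 we have $d=n^2$. In case 3 we have $R\le N=m=d$, and the lower bound is Theorem \ref{main}a.
\end{proof}

\begin{rem}
The exponent $5/2$ cannot be lowered below $1$, by case 3. For the full symmetric group and Gaussian windows, the limiting distortion has order $d^{3/2}$ \cite{Ts}. We leave open the best exponent for general permutation groups. Our results also do not address the cost of evaluating a max filter. This is a linear assignment problem in case 1, a quadratic assignment problem in case 2, and a convolution in case 3.
\end{rem}

\appendix
\section{Summary of results from real algebraic geometry and finite groups}

We collect here the external results used in Section \ref{sec3}, apart from textbook representation theory.

\subsection{Sign patterns}

\begin{prop}[Warren, Pollack--Roy; see Theorem 6.2.1 in \cite{Ma}]\label{warren}
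Let $n\ge2$. A list of $s\geq1$ real polynomials of degree at most $\delta\geq1$ in $n$ variables realizes at most $(50\delta s)^n$ sign patterns in $\{-,0,+\}^s$.
\end{prop}

\subsection{Finite groups}

\begin{prop}[Clifford; see Chapters 6 and 11 in \cite{Is}]\label{clifford}
Let a finite group $I$ act unitarily on $X$, and let $Q$ be a normal subgroup. Then $I$ permutes the isotypic components of $X$ under $Q$, transitively if $X$ is irreducible. If there is only one component, then $X=X'\otimes X''$, where $I$ acts by a tensor product of projective unitary representations, and $Q$ acts irreducibly on $X'$ and trivially on $X''$.
\end{prop}

A group is \emph{quasisimple} if it is perfect and simple modulo its center. The next statement summarizes what we need from the classification of finite simple groups and from the Landazuri--Seitz bounds \cite{LS}. The orders, outer automorphism groups, Schur multipliers and degree bounds are tabulated in Sections 5.1 and 5.3 of \cite{KL}.

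\begin{prop}\label{cfsg}
There are absolute constants $C,c>0$ such that every finite quasisimple group $L$, with simple quotient $T$, satisfies one of the following.
\begin{enumerate}
\item $|\Aut(T)|\le D^C$ whenever $T$ has a nontrivial complex projective representation of dimension $D$.
\item $T=A_n$ with $n\ge8$ and $|\Out(T)|=2$, and $L$ is either $A_n$ or its double cover inside $\mathrm{Spin}(n)$.
\item $T$ is a classical group with natural module $\mathbb F_q^n$, and $|\Out(T)|\le q^n$. There are a subgroup $P\le L$ of index at most $q^n$, a normal subgroup $Q$ of $P$ that is nilpotent of class at most two, and a quasisimple subgroup $K\le P$ that does not centralize $Q$. Every nontrivial complex projective representation of $K$ has dimension at least $q^{cn}$.
\end{enumerate}
\end{prop}

The Landazuri--Seitz bounds imply that a nontrivial complex projective representation of a simple group of Lie type of rank $r$ over $\mathbb F_q$ has dimension at least $q^{cr}$. Its automorphism group has order at most $q^{Cr^2}$. So case 1 covers the groups of Lie type of bounded rank, as well as any finite list of simple groups, including the sporadic ones.

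Case 3 covers the classical groups with $n$ larger than an absolute constant. These have no exceptional multipliers, so $L$ is a central quotient of a special linear, special unitary, symplectic or spin group. Here $P$ is the stabilizer of a singular one-dimensional subspace of the natural module (any one-dimensional subspace in the linear case), and $Q$ is its unipotent radical. The group $K$ is the quasisimple factor of a Levi subgroup. It is a classical group of dimension $n-1$ or $n-2$ over the same field, and its natural module occurs as a section of $Q$. In particular $K$ does not centralize $Q$, and the degree bound for $K$ is again that of Landazuri and Seitz.

\end{document}
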